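# Feedback cooling of band insulators in optimal time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that Markovian feedback with local, number-conserving, one-body operators prepares any gapped band insulator in a time proportional to the linear size $L$ of the lattice. This holds in every dimension and includes Chern insulators. The measurement and feedback operators are time independent and exponentially localized, and they make the target the unique steady state at any measurement strength $\gamma$. If the bands are flattened or tunnelling is frozen during cooling, the infidelity is at most $2e^{-c\gamma t/L}$ for every initial state. A matching lower bound shows that the linear scaling is optimal, so the diffusive scaling $L^2$ of earlier number-conserving protocols is not fundamental. Operators of strictly finite range $O(\log(L/\epsilon))$ suffice for infidelity $\epsilon$. All results are derived for the full many-body master equation.

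## 1 Introduction

Cold atoms in optical lattices can realize topological bands such as those of Haldane's model [1]. Filling such a band is difficult, because an adiabatic ramp from a trivial state must close the gap. Dissipative preparation avoids the ramp by making the target an attracting steady state [2,3].

Zhao, Wu, Petiziol and Eckardt [4] proposed to generate this dissipation by continuous measurement and Markovian feedback [5]. Their exact scheme uses one jump operator that extends over the whole lattice, and it requires many-body degeneracies to be lifted. Their local scheme loses accuracy in the Chern phase, which they trace to the absence of exponentially localized Wannier functions. Their evidence consists of small-system numerics and mean-field kinetics, and they do not bound the cooling time.

Fast preparation is possible when particles can be exchanged with a reservoir [6–8]. At fixed particle number, an excited particle has to find a hole. Number-conserving protocols for topological states are known [9,10], but their relaxation is diffusive [9,11]. In particular, Pokart *et al.* [11] find a cooling time proportional to $L^2$ for the Su–Schrieffer–Heeger (SSH) chain. For the family of protocols of Ref. [10] at weak dissipation, existing excitations create new pairs, and an exponentially long-lived active state is predicted [12]. Depth $O(L)$ has recently been achieved for representative topological states by unitary circuits [13]. Those circuits need a prescribed pure input and remove no entropy.

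Here we construct a local feedback scheme that cools every initial state in time $O(L)$, and we prove that this is optimal. To our knowledge, it is the first time-independent, local, number-conserving protocol shown to prepare a Chern insulator faster than diffusively.

Section 2 fixes the feedback formalism. Section 3 constructs the operators and states the main result. Section 4 gives the lower bound and treats the models of Ref. [4], and Section 5 concludes. The proofs are in the appendices.

## 2 Markovian feedback control

Hermitian observables $M_\nu$ are monitored independently with unit efficiency. Each signal is fed back through a Hermitian operator $F_\nu$. The averaged state obeys the Wiseman–Milburn equation [5]

$$
\dot\rho=\mathcal L\rho=-i\Big[H_0+\sum_\nu H_{{\rm fb},\nu},\rho\Big]+\sum_\nu\Big(C_\nu\rho C_\nu^\dagger-\tfrac12\{C_\nu^\dagger C_\nu,\rho\}\Big).\tag{1}
$$

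Here $C_\nu=M_\nu-iF_\nu$, $H_{{\rm fb},\nu}=\frac12\{M_\nu,F_\nu\}$, and $H_0$ is the static Hamiltonian during cooling. A given jump operator $C$ is realized by

$$
M=\tfrac12(C+C^\dagger),\qquad F=\tfrac i2(C-C^\dagger),\qquad H_{\rm fb}=\tfrac i4(C^2-C^{\dagger2}).\tag{2}
$$

Write $a^\dagger(\phi)=\sum_z\phi_za_z^\dagger$, where $z$ labels the orbitals. If $C\propto a^\dagger(\phi)a(\psi)$ with $\phi\perp\psi$, then $C^2=0$, so $H_{\rm fb}$ vanishes exactly.

The lattice is a $d$-dimensional torus of side $L$ with $q$ orbitals per site. For a one-body operator $K=\sum K_{zz'}a_z^\dagger a_{z'}$ and a site $x$, set

$$
\|K\|_x=\sum_{z,z'}|K_{zz'}|\,e^{(|z-x|+|z'-x|)/\xi}.
$$

We call a scheme **$(\xi,\bar\gamma)$-local** if all $M_\nu$ and $F_\nu$ are one-body operators and each channel has a centre $x_\nu$ such that

$$
\sum_{\nu:\,x_\nu=x}\big(\|M_\nu\|_x^2+\|F_\nu\|_x^2\big)\le\bar\gamma\quad\text{for all }x.\tag{3}
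$$

This limits both the range of the operators and the total strength per site.

## 3 Constructing measurement and feedback operators

### 3.1 Basic idea

Let $H$ be a free-fermion Hamiltonian with ground state $|g\rangle$. Let $P_-$ and $P_+=1-P_-$ project onto its filled and empty single-particle states. We assume:

* **(A1)** $|(P_\pm)_{zz'}|\le Ae^{-\mu|z-z'|}$.
* **(A2)** For each sign, every ball of radius $r_0$ contains an orbital with $(P_\pm)_{zz}\ge p_0>0$.

For bounded short-range hopping, (A1) follows from a gap at the Fermi level [14]. Any band insulator with filled and empty bands satisfies (A2), because the trace of $P_\pm$ over a unit cell is at least one. Translation invariance is not otherwise needed. Constants, including those implied by $O(\cdot)$ and $\lesssim$, depend only on $d,q,A,\mu,r_0,p_0$.

We work at particle number $\operatorname{Tr}P_-$. The number $N_{\rm ex}$ of particles in $P_+$ then equals the number of holes in $P_-$. We call these the excitations of species $+$ and $-$. The fidelity is $\mathcal F=\sqrt{\langle g|\rho|g\rangle}$.

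A Chern band has no complete exponentially localized orthonormal basis. It does have incomplete localized orthonormal families [15], and it is spanned by overcomplete projected orbitals [8]. We use an incomplete family as the sites of a transport network. Projected orbitals serve to drain the rest of the band into this network.

The network must deliver up to $O(L^d)$ excitations to their partners in time $O(L)$, despite Pauli blocking. It must also bring the last particle to the last hole. We use a self-similar funnel in which crossings let excitations bypass congested lanes.

### 3.2 The transport network

Let $n=2^U$, $\ell_k=2^k$ and $I_k=\{0,\dots,\ell_k-1\}^{d-1}$. A *lane* is a directed chain of vertices. *Generation* $k=1,\dots,U$ consists of the lanes $\lambda(k,s,i)$ with $0\le s\le d-1$ and $i\in I_k$. Generation $0$ consists of the single lane $\lambda(0,0,0)$.

Write points as $(y,h)\in\mathbb R^{d-1}\times\mathbb R$ and call $h$ the height. With $\ell=\ell_k$, the lane $\lambda(k,s,i)$ follows the polygon

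$$
(2i,4\ell)\to(2i,2\ell)\to(i,\ell)\to(i,2\ell).\tag{4}
$$

If $s\le d-2$, the last segment contains a detour, the *sweep*. At height $\ell+i_{s+1}$, the coordinate $y_{s+1}$ goes down to $0$, up to $\ell-1$, and back to $i_{s+1}$. Each lane $\lambda(U,0,i)$ has an additional initial segment from $(2i,0)$ to $(2i,4n)$.

Vertices are placed at unit steps of arc length and at the end of each lane. A lane of generation $k$ thus has between $\ell_k$ and $O(\ell_k)$ vertices. The vertices of the additional segments at heights $0,\dots,4n-1$ are the *intake sites*.

Lanes are joined by two kinds of directed edges.

* **Trunk links** lead from the last vertex of $\lambda(k,s,i)$ to the first vertex of $\lambda(k-1,0,\lfloor i/2\rfloor)$.
* **Crossings** exist for $k\ge2$ and $1\le s\le d-1$. One crossing leads from the sweep of $\lambda(k,s-1,i)$ to the first segment of $\lambda(k-1,s,j)$ whenever $j_r=\lfloor i_r/2\rfloor$ for all $r\ne s$. These two segments pass within distance $\sqrt d$ of each other, and the edge joins nearest vertices.

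The graph is acyclic and its edges have bounded length. On each lane, incoming crossings precede outgoing ones.

A unit ball contains a number of vertices bounded in terms of $d$ alone. Indeed, apart from the intake segments, generation $k$ lies at heights in $[\ell_k,4\ell_k]$. For fixed $k$ and $s$, a point on any segment determines $i$ through a Lipschitz function. On the slanted segment this function is $i=\ell y/h$.

We map the box $[0,2n)^{d-1}\times[0,4n)$ linearly onto the torus, choosing $U$ so that $b\le L/n<2b$ for a large constant $b$. Let $x_v$ be the lattice site nearest to the image of the vertex $v$.

### 3.3 Exact construction

Appendix A constructs orthonormal modes $u_v^\pm\in\operatorname{ran}P_\pm$, exponentially localized at $x_v$. The *remainder* of each band is

$$
Q_\pm=P_\pm-\sum_v|u_v^\pm\rangle\langle u_v^\pm|,
$$

and it also has an exponentially decaying kernel. The operators

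$$
f_{v,+}=a(u_v^+),\quad f_{v,-}=a^\dagger(u_v^-),\quad e_{z,+}=a(Q_+\delta_z),\quad e_{z,-}=a^\dagger(Q_-\delta_z)
$$

annihilate excitations. We take the jump operators

$$
\begin{aligned}
&\sqrt\gamma\,f_{v',\pm}^\dagger f_{v,\pm}&&\text{for each edge }v\to v'&&\text{(hop)},\\
&\sqrt\gamma\,f_{v,-}f_{v,+}&&\text{for the last vertex }v\text{ of each }\lambda(k,0,i)&&\text{(recombination)},\\
&\sqrt{\gamma w_{vz}}\,f_{v,\pm}^\dagger e_{z,\pm}&&\text{for each intake site }v\text{ and orbital }z&&\text{(capture)}.
\end{aligned}\tag{5}
$$

Here $w_{vz}=e^{-\beta_0|x_v-z|}$, and the constant $\beta_0>0$ is fixed in Appendix A.

Each operator in (5) annihilates $|g\rangle$ and is proportional to $a^\dagger(\phi)a(\psi)$ with $\phi\perp\psi$. Equation (2) therefore gives one-body operators $M_\nu,F_\nu$ with $H_{{\rm fb},\nu}=0$. No jump creates a particle–hole pair.

**Theorem 1.** *Assume (A1) and (A2). There are constants $\xi,c,L_0>0$ such that, for all $L\ge L_0$ and $\gamma>0$, the scheme (5) is $(\xi,O(\gamma))$-local and has the following properties.*

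*(i) Let $H_0$ be any number-conserving Hamiltonian with eigenstate $|g\rangle$, for example $H_0=H$. Then every initial state converges to $|g\rangle$.*

*(ii) Let $H_0=\Delta N_{\rm ex}$ with any real $\Delta$. Then every initial state satisfies*

$$
1-\mathcal F(t)^2\le2e^{-c\gamma t/L}.\tag{6}
$$

Part (i) needs neither weak measurement nor a nondegenerate spectrum. Part (ii) covers flattened bands and the frozen lattice, $H_0=0$, which is the setting of the engineered protocol in Ref. [11]. Once $|g\rangle$ is prepared, $H$ can be switched on without disturbing it.

The trace distance to $|g\rangle$ is at most $\sqrt{1-\mathcal F^2}$. Equation (6) therefore also implies a Liouvillian gap of at least $c\gamma/(2L)$.

### 3.4 Approximate construction

To obtain strictly finite range, discard all matrix elements of $M_\nu$ and $F_\nu$ that involve an orbital farther than $r$ from $x_\nu$.

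**Corollary 2.** *Let $H_0=0$ and $0<\epsilon<1/2$. For some $r=O(\log(L/\epsilon))$ and $T=O(\gamma^{-1}L\log(1/\epsilon))$, the truncated scheme satisfies $1-\mathcal F(t)^2\le\epsilon$ for all initial states and all $t\ge T$. The same bound holds for each of its steady states.*

*Proof.* Truncation changes an operator $K$ by at most $e^{-r/\xi}\|K\|_x$ in norm. By (3), the generator changes by $O(\gamma L^de^{-r/\xi})$ in induced trace norm, including its terms $H_{{\rm fb},\nu}$.

Choose $T$ so that the right side of (6) is $\epsilon/2$. By Duhamel's formula, truncation changes the state at time $T$ by $O(\gamma TL^de^{-r/\xi})$. This is at most $\epsilon/2$ for a suitable $r$ of the stated order. The estimate holds for every initial state, so it can be applied to the last interval of length $T$ before any $t\ge T$. ∎

## 4 Optimality and application to paradigmatic models

### 4.1 Lower bound on the cooling time

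**Theorem 3.** *Assume (A2) and let $L$ be large. Consider any $(\xi,\bar\gamma)$-local scheme, possibly time dependent, with $H_0=\sum_xK_x$ and $\|K_x\|_x\le\bar\gamma$. If $\mathcal F(T)^2\ge15/16$ for every initial state, then $T\gtrsim L/(\xi\bar\gamma)$.*

The proof is a standard first-moment argument; see Ref. [16] for a recent use.

*Proof.* Let $X=\sum_z\chi(z)a_z^\dagger a_z$, where $\chi$ is the distance from a coordinate hyperplane. Since $\chi$ is 1-Lipschitz, $\|[X,K]\|\le\xi\|K\|_x$ for every one-body $K$.

A channel contributes at most $2\xi(\|M_\nu\|_{x_\nu}^2+\|F_\nu\|_{x_\nu}^2)$ to $\|\mathcal L^\dagger X\|$ through its dissipator, and at most half as much through $H_{{\rm fb},\nu}$. Including $H_0$ gives $|d\langle X\rangle/dt|\le4\xi\bar\gamma L^d$.

By (A2), the filling fraction stays away from $0$ and $1$. The largest and smallest eigenvalues of $X$ at this filling therefore differ by $D\gtrsim L^{d+1}$. One of the two corresponding Fock states has $|\langle X\rangle-\langle g|X|g\rangle|\ge D/2$.

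At time $T$ the trace distance to $|g\rangle$ is at most $1/4$, so this difference is at most $D/4$. Hence $T\ge D/(16\xi\bar\gamma L^d)$. ∎

The optimal worst-case cooling time at fixed accuracy is thus $\Theta(L/\gamma)$.

### 4.2 The SSH, Rice–Mele and Haldane models

With periodic boundaries, all three models of Ref. [4] satisfy (A1) and (A2) whenever they are gapped.

In one dimension the network has no crossings. Theorem 1 gives a cooling time $O(L/\gamma)$ in both SSH phases and at every gapped point of a Rice–Mele cycle, compared with the scaling $L^2$ of Ref. [11].

For the Haldane model, Theorem 1 gives unit steady-state fidelity and a cooling time $O(L/\gamma)$ throughout the Chern phase. The absence of localized Wannier functions therefore does not obstruct exponentially local feedback cooling.

For comparison, the exact scheme of Ref. [4] has a single channel with $d\langle N_{\rm ex}\rangle/dt=-\langle C^\dagger C\rangle\ge-\gamma$. Starting from a filled upper band, it needs a time of at least order $L^2/\gamma$, although its jump operator is nonlocal.

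## 5 Conclusions

Local Markovian feedback prepares gapped band insulators of any Chern number in the shortest time, up to a constant factor, that number conservation allows. The speed-up over diffusion comes from directed transport along an inhomogeneous network.

The result has the following limitations.

* The time bound requires frozen or flat bands. With a dispersive $H_0=H$ we prove convergence but no rate.
* The constants, in particular $b$, are large and have not been optimized. We do not claim optimal dependence on $\epsilon$.
* The measured operators are general local one-body observables rather than on-site densities, and detection is ideal.
* Open Chern samples with gapless edges are not covered by (A1).

## A Localized modes

Fix a sign and drop it from the notation. For each vertex $v$, choose an orbital $z_v$ with $|z_v-x_v|\le b$ and $P_{z_vz_v}\ge p_0$, such that all chosen orbitals are at mutual distance at least $R$.

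This can be done greedily once $b$ is a large enough multiple of $R+r_0$. The number of vertices within distance $3b$ of $x_v$ is bounded in terms of $d$ alone. Each excludes a ball of radius $R+r_0$, so a free ball of radius $r_0$ remains, and (A2) applies to it.

The unit vectors $\phi_v=P\delta_{z_v}/\sqrt{P_{z_vz_v}}$ have Gram matrix $1+E$, where $E$ has zero diagonal. By (A1), we can fix $R$ so large that

$$
\sup_v\sum_{v'}|E_{vv'}|e^{\mu|z_v-z_{v'}|/2}\le\tfrac12 .
$$

This norm is submultiplicative, so the binomial series bounds the same norm of $(1+E)^{-1/2}$ by $\sqrt2$. The vectors $u_v=\sum_{v'}\phi_{v'}[(1+E)^{-1/2}]_{v'v}$ are orthonormal, and

$$
|u_v(z)|\lesssim e^{-\mu|z-z_v|/2},\qquad|Q_{zz'}|\lesssim e^{-\mu|z-z'|/4}.\tag{7}
$$

Call a positive function *slow* if its logarithm is $\beta$-Lipschitz. By (7), we can fix $\beta>0$ such that

$$
\sup_z\sum_{z'}|Q_{zz'}|\,(e^{\beta|z-z'|}-1)\le\tfrac13
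$$

for both bands. The Schur test then gives $\|\omega Q\omega^{-1}-Q\|\le1/3$ for every slow function $\omega$.

We set $\beta_0=\beta/(8d+8)$. With $\xi=\max(4/\beta_0,8/\mu)$, the estimates (7) imply (3) with $\bar\gamma=O(\gamma)$. For the captures, the sum over $z$ converges because $\beta_0>2/\xi$.

**Lemma 4.** *If $\varphi$ and $\kappa$ are slow, then $\{Q\varphi Q,Q\kappa Q\}\ge Q\varphi\kappa Q$.*

*Proof.* Let $\psi=Q\psi$. Put $\omega_1=\sqrt{\varphi\kappa}$, $\omega_2=\sqrt{\varphi/\kappa}$ and $\zeta=\omega_1\psi$. Both $\omega_1$ and $\omega_2$ are slow. Since $\zeta=\omega_1Q\omega_1^{-1}\zeta$, we have $\|(1-Q)\zeta\|\le\|\zeta\|/3$. Hence

$$
\operatorname{Re}\langle\varphi\psi,Q\kappa\psi\rangle=\operatorname{Re}\langle\zeta,\omega_2Q\omega_2^{-1}\zeta\rangle\ge\big(1-\tfrac19-\tfrac13\big)\|\zeta\|^2\ge\tfrac12\langle\psi,\varphi\kappa\psi\rangle.\qquad∎
$$

## B Uniqueness of the steady state

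We prove Theorem 1(i) with the invariant-subspace argument of Ref. [3].

First, $|g\rangle$ is the only common null vector of the jump operators. The operator $\sum_\nu C_\nu^\dagger C_\nu$ commutes with all network occupations and with the excitation numbers of both remainders. It therefore suffices to consider a null vector in which these numbers are sharp. Suppose it has $N_{\rm ex}>0$.

If a remainder is nonempty, all its intake sites must be occupied, since otherwise a capture has positive rate. Thus both species have an excitation on the network. Since no hop is possible, following lanes and trunk links shows that both species occupy the last vertex of $\lambda(0,0,0)$. Recombination is then possible, a contradiction.

Second, every jump advances an excitation in an acyclic graph or removes a pair. All sufficiently long products of jump operators therefore vanish. Consequently, every nonzero subspace invariant under the jumps contains a common null vector, and hence contains $|g\rangle$.

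Finally, let $\Pi=1-|g\rangle\langle g|$. The block $\Pi\rho\Pi$ evolves autonomously, with nonincreasing trace. If this trace did not tend to zero, a limit of its time averages would be a nonzero stationary positive operator with no leakage into $|g\rangle$. This would be a steady state of (1) supported in $\operatorname{ran}\Pi$. The support of a steady state is invariant under all jump operators, so it contains $|g\rangle$, a contradiction. ∎

## C Emptying the remainder

From now on, $H_0=\Delta N_{\rm ex}$ and $\gamma=1$.

**Trajectories.** Equation (1) is covariant under the phase rotations generated by the network occupations and the two remainder numbers. The projector $|g\rangle\langle g|$ is invariant under them. We may therefore assume that these numbers are sharp initially.

We represent (1) by quantum-jump trajectories, purely as a mathematical device. The numbers remain sharp on each trajectory, and $H_0$ contributes only a phase. The network performs a classical exclusion process in which every allowed hop or recombination has rate one.

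For either species, the remainder is acted on by $e_z$ with rate coefficient

$$
\kappa(z)=\sum_{v\text{ vacant intake site}}w_{vz}.
$$

This function is slow or identically zero. For holes, $Q$ below denotes the complex conjugate of $Q_-$.

**Patches.** Put $R_L=\ln L/(4\beta_0)$. Divide the intake sites, indexed by $(i,h)$, into dyadic cubes of side $W$, which we call *patches*. Choose the power of two $W=\Theta(\ln L)$ so that each orbital is within distance $R_L$ of all sites of some patch. A patch is *busy* if all its sites are occupied, and *idle* otherwise.

**Lemma 5.** *For either species and any initial trajectory state:*

*(a) With probability $1-O(1/L)$, every patch receives $O(W^d)$ captures up to time $L^2$.*

*(b) The probability that every patch is idle for a total time at least $t/4$ during $[0,t]$, and that the remainder is nonempty at time $t$, is $O(L^de^{-t/(8\sqrt L)}+1/L)$.*

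*Proof of (a).* Let $Y$ be a set of orbitals, and let $D_Y$ count the captures with $z\in Y$. Put

$$
\varphi(z)=e^{-\beta\operatorname{dist}(z,Y)},\qquad G=Q+Q\varphi Q,\qquad K=Q\kappa Q.
$$

Let $\Gamma(G)$ act as $G^{\otimes m}$ on the $m$-excitation sector of the remainder, and let $d\Gamma(K)$ be the one-body operator with kernel $K$. In an orthonormal basis of the remainder, with annihilators $c_j$,

$$
\partial(X):=\frac{d}{ds}\Gamma(G+sX)\Big|_{s=0}=\sum_{j,j'}X_{jj'}\,c_j^\dagger\Gamma(G)c_{j'}.
$$

This map preserves operator order. Differentiating $\Gamma(e^{sK}Ge^{sK})$ gives $\{d\Gamma(K),\Gamma(G)\}=\partial(\{K,G\})$.

The drift of $(3/2)^{D_Y}\langle\Gamma(G)\rangle$ is therefore $(3/2)^{D_Y}\langle\partial(X)\rangle$, where

$$
X=Q\kappa(1+\tfrac12 1_Y)Q-\tfrac12\{K,G\}\le\tfrac12Q\kappa(1_Y-\varphi)Q\le0
$$

by Lemma 4. Moreover, $1\le\Gamma(G)\le\det G\le\exp\sum_z\varphi(z)=e^{O(|Y|)}$. Thus $\mathbb E(3/2)^{D_Y}\le e^{O(|Y|)}$. By Markov's inequality, $D_Y=O(|Y|)$ except with probability $e^{-|Y|}$.

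Take $Y$ to be the orbitals within distance $\alpha\ln L$ of a patch, with $\alpha$ a large constant. Then $(d+1)\ln L\le|Y|\lesssim W^d$, so the bound holds for all patches with probability $1-O(1/L)$. Captures over distances larger than $\alpha\ln L$ have total rate $O(L^{-3})$. With probability $1-O(1/L)$, none occurs before time $L^2$.

*Proof of (b).* Fix an orbital $z_0$ and a patch within distance $R_L$ of it. Put $\varphi(z)=e^{-\beta|z-z_0|}$ and $n_\varphi=\sum_z\varphi(z)e_z^\dagger e_z$. By Lemma 4, the drift of $\langle n_\varphi\rangle$ is

$$
-\tfrac12\big\langle d\Gamma(\{K,Q\varphi Q\})\big\rangle\le-\tfrac12\sum_z\kappa(z)\varphi(z)\langle e_z^\dagger e_z\rangle\le0.
$$

While the patch is idle, $\kappa(z)\ge e^{-2\beta_0R_L}=L^{-1/2}$ for $|z-z_0|\le R_L$. The drift is then at most $-\vartheta(\langle n_\varphi\rangle-\delta)$, where

$$
\vartheta=\frac1{2\sqrt L},\qquad\delta=\sum_{|z-z_0|>R_L}\varphi(z)\lesssim e^{-\beta R_L/2}=L^{-d-1}.
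$$

Let $\theta$ be the accumulated idle time of the patch, capped at $t/4$. The process $e^{\vartheta(\theta-t/4)}\langle n_\varphi\rangle$ has drift at most $\delta\vartheta e^{\vartheta(\theta-t/4)}\dot\theta$, which integrates to at most $\delta$. Hence

$$
\mathbb E\big[\langle n_\varphi\rangle_t\,1_{\theta=t/4}\big]\lesssim e^{-\vartheta t/4}+\delta .
$$

Now sum over $z_0$. The sum of the operators $n_\varphi$ dominates the remainder number $\sum_ze_z^\dagger e_z$, which proves (b). ∎

## D Exclusion dynamics along a path

We use an exponential of the height function. This transform goes back to Gärtner [17] and was used for mixing times in Ref. [18]. The version needed here allows particles to enter and leave anywhere.

Consider a path of distinct network modes $1,\dots,p$, with fermion occupations $\eta_j$, along which fermions jump from $j$ to $j+1$ at rate one. In the lower band, such a path runs against the motion of the holes. Let $S_t$ count the single-site changes on the path caused by all other jumps.

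Let $j_t<j'_t$ be adapted markers on the path, with $j_t$ nondecreasing and $j'_t$ nonincreasing. Let $\tau_t$ be the total time up to $t$ during which $\eta_{j_t}=1$ and $\eta_{j'_t}=0$.

**Lemma 6.** *For all $t,r>0$, $\ \Pr[\tau_t\ge6(p+S_t)+4r]\le e^{-r}$.*

*Proof.* Put $h(j)=\sum_{i\le j}(2\eta_i-1)$ and $Z=\sum_{j_t\le j<j'_t}2^{h(j)}$, so that $2^{-p}\le Z\le2^p$. Call $j$ a peak if $\eta_j=1$ and $\eta_{j+1}=0$. A jump at a peak divides $2^{h(j)}$ by four and leaves the other terms unchanged.

Suppose that $\eta_{j_t}=1$ and $\eta_{j'_t}=0$. Each $j$ in the sum is then joined by a monotone run to a peak $j^*$ in the sum, with $h(j)=h(j^*)-|j-j^*|$. To find $j^*$, move right if $\eta_{j+1}=1$, and otherwise move left to the nearest particle. Hence $Z\le3\sum_{\rm peaks}2^{h}$, and the path jumps give $Z$ a drift of at most $-Z/4$.

At all times, path jumps and marker moves can only decrease $Z$. Any other single-site change multiplies $Z$ by at most four. Thus $Z\,4^{-S_t}e^{\tau_t/4}$ is a supermartingale, and $\mathbb E[4^{-S_t}e^{\tau_t/4}]\le4^p$. Markov's inequality and $4\ln4<6$ give the claim. ∎

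## E Derivation of the cooling time

The *stage* $k_\pm$ of a species is $U+1$ if its remainder is nonempty. Otherwise it is the highest occupied generation, or $-1$ if there is none. Stages never increase.

The *terminals* of a species at stage $U+1$ are its patches. At stage $k\le U$ they are the lanes of generation $k$, and a lane is busy if it is nonempty. Such a lane receives no excitations, so once empty it stays empty.

**Lemma 7.** *There are constants $m,c_1,k_*$ with the following property. Start from any trajectory state with $k=\max(k_+,k_-)\ge k_*$, and set $t=4c_1\ell_k$. With probability at least $1/2$, a stage that was initially at least $k-m$ has decreased by time $t$.*

*Proof.* By symmetry let $k=k_+$. Terminals always refer to the initial stages. Both species have the same number $N$ of excitations initially, so $N\lesssim\ell_{k_-}^d$.

**Step 1: routes.** As in Valiant–Brebner routing [19], we spread routes over random destinations. This randomness enters only the proof.

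Take a terminal of a species with stage $k_\sigma\ge k-m$, and put $\bar k=\min(k_\sigma,U)$. If the terminal is a lane, start at its first vertex. If it is a patch, start at a uniformly random site of it. Let $i\in I_{\bar k}$ be the index of the starting lane.

Draw $\omega$ uniformly from $[0,1)^{d-1}$. For $0\le s\le d-1$, set

$$
i^{(s)}_r=\begin{cases}\lfloor2^{\bar k-1-s}\omega_r\rfloor,&r\le s,\\ \lfloor i_r/2^{s+1}\rfloor,&r>s.\end{cases}
$$

The route follows the starting lane to its end and takes the trunk link to $\lambda(\bar k-1,0,i^{(0)})$. It then takes crossings to $\lambda(\bar k-1-s,s,i^{(s)})$ for $s=1,\dots,d-1$. Finally, it takes trunk links through the lanes $\lambda(j,0,\lfloor2^j\omega\rfloor)$ for $j=\bar k-d-1,\dots,k'$.

The final generation $k'\ge k-m-d-2$ is chosen in Step 3. The route has $O(\ell_k)$ vertices.

**Step 2: loads.** Fix a trajectory on $[0,t]$. If $k=U+1$, assume that it satisfies the bound of Lemma 5(a) for both species. The *load* of a lane is the number of excitations that visit it. We claim that the total load of the route's lanes, averaged over the random choices of Step 1, is $O(\ell_k)$.

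For a patch, let $B\subset I_{\bar k}$ be its cube of lane indices, of side $W'=W$. For a lane, let $B$ be the dyadic cube of side $W'=2^d$ that contains $i$.

The lane $\lambda(\bar k-1-s,s,i^{(s)})$ belongs to the family of lanes $\lambda(\bar k-1-s,s,\cdot)$ whose coordinates $r>s$ arise from $B$ by $s+1$ halvings. Each member of this family is chosen with probability $O(\ell_k^{-s}W'^{\,-(d-1-s)})$.

An excitation in generation $\bar k$ can reach this family only through one trunk link followed by crossings in the directions $1,\dots,s$. Each of these steps halves the coordinates $r>s$. Every visitor therefore starts in, or is captured into, one of $O(\ell_k^sW'^{\,d-1-s})$ lanes.

Each of these lanes initially holds $O(\ell_k)$ excitations. Captures occur only for a patch terminal. In that case the relevant intake sites form a union of patches, so Lemma 5(a) allows $O(\ell_k)$ captures per lane on average.

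The family thus has $O(\ell_k^{s+1}W'^{\,d-1-s})$ visitors, each of which visits only one member. The mean load is $O(\ell_k)$. The same count with $s=0$ covers the starting lane.

Each lane $\lambda(j,0,\lfloor2^j\omega\rfloor)$ is uniformly distributed over $I_j$. Its mean load is at most $N/|I_j|=O(\ell_k)$, and there are boundedly many such $j$. This proves the claim.

A route uses one contiguous piece of each of its lanes, and an excitation enters and leaves that piece at most once. For a path built from routes, $S_t$ is therefore at most twice the total load.

**Step 3: paths.** We attach a marker to each terminal. For a patch, it stays at the starting site. For a lane, it follows the rearmost excitation and rests at the last vertex once the lane is empty. The marker only moves forward along the route, and it sits on an excitation whenever the terminal is busy.

Only $\ell_k^{O(1)}$ different paths occur below. By Lemma 6 and a union bound, all of them satisfy

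$$
\tau_t\le6(p+S_t)+4\ell_k\tag{8}
$$

with probability tending to one as $k\to\infty$. On this event, we may choose the path after seeing the trajectory.

*Case 1: $k_-\ge k-m$.* Take one terminal of each species. Build both routes with the same $\omega$ and with $k'=\min(k_-,U)-d-1$. They end at the same vertex, in the two copies of the network. The $+$ route, the recombination edge and the reversed $-$ route form a path as in Appendix D.

By Step 2, some choice of routes has $S_t=O(\ell_k)$. For a large enough constant $c_1$, Eq. (8) shows that the two terminals are simultaneously busy for a time at most $c_1\ell_k=t/4$. This holds for every pair of terminals.

If some $+$ terminal is busy for longer than $t/2$, every $-$ terminal is therefore busy for at most $3t/4$. Otherwise, every $+$ terminal is busy for at most $t/2$.

*Case 2: $k_-<k-m$.* Now $N\lesssim2^{-md}\ell_k^d$, with a constant that depends only on $d$. Take a $+$ terminal and $k'=\bar k-d-1$. End its route at a uniformly random vertex among the first $\ell_{k'}$ vertices of the last lane, and fix the second marker there.

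This endpoint is uniform on a set of $\ell_{k'}^d$ vertices. Its mean occupied time is at most $tN/\ell_{k'}^d$. We fix $m$, depending only on $d$, so that this is at most $t/8$.

By Markov's inequality, some choice has an endpoint occupied for at most $t/4$ and a total load at most four times the mean. For $c_1$ large enough, Eq. (8) shows that the terminal is busy for at most $c_1\ell_k+t/4=t/2$. This holds for every $+$ terminal.

**Step 4: conclusion.** In both cases, some species with stage at least $k-m$ has all its terminals idle for a time at least $t/4$.

If these terminals are lanes, they are all empty at time $t$, and the stage has decreased. If they are patches, then $t=\Theta(L)$. Lemma 5(b) then shows that the remainder is empty at time $t$, except with probability $O(1/L)$.

All exceptional probabilities tend to zero as $k\to\infty$. A sufficiently large $k_*$ makes their sum at most $1/2$. ∎

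*Proof of Theorem 1(ii).* Choose $L_0$ so that $U\ge k_*$. Apply Lemma 7 in successive rounds until both stages are below $k_*$.

Let $\Phi=\ell_{k_+}+\ell_{k_-}$, which is at most $4n$ initially. A round lasts $4c_1\ell_k$ and lowers $\Phi$ by at least $2^{-m-2}\ell_k$ in expectation. The expected total duration of all rounds is therefore at most $2^{m+4}c_1\cdot4n=O(L)$.

Afterwards, the excitations occupy a bounded part of the network and can make only boundedly many jumps. By Appendix B, a jump of rate one is available until $|g\rangle$ is reached. This takes bounded expected time.

The expected time to reach $|g\rangle$ is thus at most some $t_0=O(L)$, uniformly in the initial state. Markov's inequality and the Markov property give

$$
1-\mathcal F(t)^2=\Pr[N_{\rm ex}(t)>0]\le2^{-\lfloor t/(2t_0)\rfloor}.
$$

Restoring $\gamma$ yields Eq. (6). ∎
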